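\documentclass{revtex4}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Signal Attenuation and Reaction-Induced Anomalous Dispersion in Spiny Dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far and how fast a pulse of particles travels in the nonlinear two-state model of a spiny dendrite of Fedotov, Al-Shamsi, Ivanov and Zubarev. Their anomalous advection law $\langle x(t)\rangle\sim t^{\mu}$ was obtained without reactions. Here the residence time in a spine has the tail $\tau^{-\mu}$, and trapped particles of density $n$ are removed at a rate of order $n^{q}$. For all $\mu>0$ and $q=1/p>0$ we prove that the number of particles reaching distance $x$ is $x^{-\alpha+o(1)}$ and that their arrival times are spread over $x^{\nu+o(1)}$, with explicit $\alpha$ and $\nu$. For $\mu<1$ the exponent of the advection law survives every such reaction. For $\mu>1$ and small $q$ the reaction itself creates anomalous dispersion, even if the residence time has finite variance. For large enough $p$ the exponent is a root of $\nu(\mu-\nu)=p(1-\nu)(p-\nu)$. In this regime we also find the limiting distribution of arrival times and the exact amplitude of the signal, which does not depend on the amount injected.
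\end{abstract}

\maketitle

\section{Introduction}

Dendritic spines hold molecules for long times, and this makes transport along a dendrite anomalous \cite{san}. Spines also contain the pumps and buffers that remove these molecules. Fedotov, Al-Shamsi, Ivanov and Zubarev \cite{F}, extending the linear model of \cite{FM}, described both effects by nonlinear Master equations in which the reaction enters the memory of the exchange flux. They proposed that this coupling accounts for the short range of calcium signals. Their transport laws, however, were derived with the reaction switched off.

Related equations with reactions were obtained in \cite{F10,AYL}, and stationary profiles under nonlinear degradation were studied in \cite{FF}. Recent rigorous derivations of fractional equations from residence-time models \cite{PT,BGLQ} concern linear transport. For linear biased walks the spreading exponents are classical \cite{Shl}, and the particles far behind the packet are known to result from one long trapping event \cite{WVBB}.

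Nonlinear removal is much better understood for Markovian transport. For the heat equation with absorption $-n^{1+q}$ on the line and $q<2$, the mass of a localized pulse decays as $t^{1/2-1/q}$ \cite{BPT,EK}. Similar results hold for nonlocal diffusion \cite{CQW}. For the fractional Laplacian, the threshold for loss of mass was found in \cite{FK}, and a second critical exponent in \cite{CVW}. This theory relies on the comparison principle. We cannot use that principle here, because a particle that stays in a spine speeds up the removal of all those that visit it later.

The aim of this paper is to solve the advection problem of \cite{F} with the nonlinear reaction present, for every residence-time exponent and every reaction order above one. We combine the standard separation of long and short jumps \cite{Nag,WVBB} with a bound on the number of particles that can survive a long stay in one spine. Besides the regimes suggested by scaling, we find one in which reaction and memory together select a new, generally irrational, exponent. We know of no earlier counterpart of this regime.

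\section{Two-state model with nonlinear removal}

Particles move along the dendrite with constant velocity and enter spines at a constant rate $\gamma$. After a time $\tau$ in a spine they leave it at the rate $\mu/(\beta+\tau)$, as in \cite{F}. We choose units in which the velocity and $\beta$ equal one. The residence time $T$ then has the survival function and density
\begin{equation}
\Psi(\tau)=(1+\tau)^{-\mu},\qquad \psi(\tau)=\frac{\mu}{1+\tau}\Psi(\tau),\qquad \mu>0 .
\end{equation}
The removal rate $r$ is positive and locally Lipschitz on $(0,\infty)$, and
\begin{equation}
r(n)\sim kn^{q}\quad (n\to0),\qquad k,q>0,\qquad p=1/q .
\end{equation}
A pump with Hill coefficient $1+q$ is an example. The densities $n_1$ in the dendrite and $n_2$ in the spines obey \cite{F}
\begin{gather}
\partial_t n_1+\partial_x n_1=j_1-\gamma n_1,\qquad
\partial_t n_2=\gamma n_1-j_1-r(n_2)n_2,\\
j_1(x,t)=\int_0^tK_2(t-t')\,n_2(x,t')\,e^{-\int_{t'}^t r(n_2(x,t''))dt''}dt',
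\end{gather}
where $K_2$ has the Laplace transform $\tilde\psi/\tilde\Psi$. Initially $n_1=M\delta(x)$ and $n_2=0$.

We use the balance form of these equations, from which they were derived. The \textit{delay} $s=t-x$ of a particle is the time it has spent in spines. Put $u(x,ds)=n_1(x,x+s)ds$, $n(x,s)=n_2(x,x+s)$ and $R(x,s)=\int_0^sr(n(x,s'))ds'$. Then
\begin{gather}
\partial_xu=j-\gamma u,\qquad u(0,\cdot)=M\delta,\label{u}\\
\begin{pmatrix}n\\ j\end{pmatrix}(x,s)=\gamma\int_{[0,s]}\begin{pmatrix}\Psi\\ \psi\end{pmatrix}(s-s')\,e^{R(x,s')-R(x,s)}\,u(x,ds').\label{n}
\end{gather}
This system has a unique nonnegative solution (Appendix A). The number of particles that reach the point $x$ is
\begin{equation}
Q(x)=u(x,[0,\infty)).
\end{equation}
It is positive and nonincreasing, and $n\le\gamma M$. Hence $k_-n^q\le r(n)\le k_+n^q$ along the solution, for some $k_\pm>0$.

Let $x_i$ be Poisson points of intensity $\gamma$, let $T_i$ be independent copies of $T$, and put $S_x=\sum_{x_i\le x}T_i$. For given $n$, Eq.~(\ref{u}) is linear, and iterating it gives
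\begin{equation}
u(x,ds)=M\,\E[W_x;S_x\in ds],\qquad
W_x=\prod_{x_i\le x}e^{R(x_i,S_{x_i}-T_i)-R(x_i,S_{x_i})}.\label{FKac}
\end{equation}
Thus $W_x$ is the survival probability of a path, and we call $-\ln W_x$ its \textit{exposure}. The \textit{mass} of a set of paths at $x$ is $M\E[W_x;\,\cdot\,]$. The \textit{lag} of a particle with delay $s$ at the point $x$ is $s-mx$, where
\begin{equation}
m=\frac{\gamma}{\mu-1}\quad(\mu>1),\qquad m=0\quad(\mu\le1).
\end{equation}
We write $L_x=S_x-mx$. Without reactions the lag grows with the exponent $\nu_0=1/\min(\mu,2)$.

\section{Transport exponents}

Put $p_*=(1+\mu)\nu_0$ and $z_+=\max(z,0)$, and define $\nu$ and $\alpha$ as follows:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Regime & $\nu$ & $\alpha$\\ \hline
I: $\mu\le1$ & $1/\mu$ & $(p/\mu-1)_+$\\
II: $\mu>1$, $p\le p_*$ & $\nu_0$ & $(p-\nu_0)_+$\\
III: $\mu>1$, $p_*<p\le\mu$ & $p/(1+\mu)$ & $p-\nu$\\
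IV: $\mu>1$, $p>\max(p_*,\mu)$ & the root of (\ref{quad}) in $(0,1)$ & $p-\nu$\\ \hline
\end{tabular}
\end{center}
The equation in regime IV is
\begin{equation}
\nu(\mu-\nu)=p(1-\nu)(p-\nu).\label{quad}
\end{equation}

\begin{theorem}
For all $\mu,q,M>0$ the following statements hold.

(a) $Q(x)=x^{-\alpha+o(1)}$ as $x\to\infty$. If $q>\max\{1/\mu,\min(\mu,2)\}$, then $Q(\infty)>0$.

(b) Among the particles that reach $x$, $\ln|L_x|/\ln x\to\nu$ in probability. In regimes III and IV, the lag is positive with probability tending to one.

(c) The number of particles alive at time $t$ is $t^{-\alpha\min(\mu,1)+o(1)}$. Their mean position is $t^{\mu+o(1)}$ if $\mu\le1$, and is asymptotic to $t/(1+m)$ if $\mu>1$.
\end{theorem}

\begin{theorem}
In regime IV put $k_1=k/(p-\mu)$ and $k_2=qkm^{1+q}$. Let $(C_*,J_*)$ be the unique positive solution of
\begin{equation}
J_*=\frac{\mu p}{\alpha}\,\mathrm B\!\left(\frac p\alpha,p-\frac p\alpha\right)k_1^{-p+p/\alpha}(\gamma C_*)^{1/\alpha},\qquad
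C_*=\nu\,\mathrm B(\nu,\alpha)\,k_2^{-\alpha}J_*^{q\nu},\label{amp}
\end{equation}
where $\mathrm B$ is the Beta function. Then $Q(x)\sim C_*x^{-\alpha}$ for every $M>0$. Among the particles that reach $x$, the law of $L_x/(k_2J_*^qx)^{\nu}$ converges to the law with density
\begin{equation}
\frac{(1+z^{1/\nu})^{-p}}{\nu\,\mathrm B(\nu,\alpha)},\qquad z>0.\label{profile}
\end{equation}
\end{theorem}

For example, $\mu=3$ and $q=1/4$ give $\nu=(23-\sqrt{209})/10\approx0.85$, although the residence time has finite variance and $\nu_0=1/2$.

In regimes III and IV we use two more exponents, $b=\alpha/\nu$ and $\kappa=(p-\mu)_+/\alpha$. Appendix A checks that in these regimes $q<1$ and
\begin{equation}
\nu_0<\nu<1<\alpha,\qquad \kappa<1,\qquad 1+b=p/\nu,\qquad b=\mu+\kappa(\alpha-1).\label{alg}
\end{equation}
In particular, $b=\mu$ in regime III and $b=p-\kappa$ in regime IV.

\section{Short and long stays in spines}

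The purpose of this section is to obtain the estimates on which both theorems rest. Constants $c,C>0$ may depend on the model and on auxiliary exponents, but not on positions or times. Given $\theta\ge2$, we call a stay \textit{long} if it exceeds $\theta$.

\textit{Short stays.} Let $L^\theta_y$ be the lag computed with the long stays omitted. For any $\eta,K>0$ there is $N\geq 1$ such that
\begin{equation}
\Prob\Big(\sup_{y\le x}|L^\theta_y|>N\theta\Big)\le C\theta^{-K}\qquad\text{if } x\le\theta^{1/\nu_0-\eta}.\label{short}
\end{equation}
Whenever we use (\ref{short}), its condition holds for some fixed $\eta$, and we take $K$ so large that the right side is negligible. We also need
\begin{equation}
\sup_a\Prob(a\le S_y\le a+1)\le C(1+y)^{-\nu_0},\qquad
\sup_s\E[\Psi(s-S_y);S_y\le s]\le C(1+y)^{-d}.\label{conc}
\end{equation}
Here $d=\nu_0$ if $\mu>1$, and $d<1$ is arbitrary if $\mu\le1$. These bounds on the linear walk are proved in Appendix B.

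\textit{Long stays.} Let $n^\theta$ and $j^\theta$ be the parts of $n$ and $j$ in (\ref{n}) that come from $s'\le s-\theta$. Then
\begin{equation}
n^\theta(y,s)\le C\min\{Q(y)\theta^{-\mu},\theta^{-p}\},\qquad j^\theta\le\mu n^\theta/\theta.\label{old}
\end{equation}
The bound by $Q(y)\theta^{-\mu}$ and the bound on $j^\theta$ are immediate. For the remaining one, fix $s$ and consider
\[
z(s'')=\gamma\int_{[0,s-\theta]}\Psi(s-s')e^{R(y,s')-R(y,s'')}u(y,ds'),\qquad s-\theta\le s''\le s .
\]
Since $\Psi$ decreases, $z(s'')\le n(y,s'')$. Thus $z'=-r(n)z\le-k_-z^{1+q}$, and $n^\theta(y,s)=z(s)\le(qk_-\theta)^{-p}$. However many particles enter a spine, at most $C\theta^{-p}$ of them can outlast a time $\theta$ there together.

Define
\begin{equation}
G(\theta,x)=\int_0^x\min\{Q(y)\theta^{-\mu},\theta^{-p}\}\,dy.
\end{equation}
Let $u^\theta(x,s)$ be the density in $s$ of the particles at $x$ that have made a long stay. Splitting the paths at their last long stay gives
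\begin{equation}
u^\theta(x,s)=\int_0^x\E\big[j^\theta(y,s-S_x+S_y)\,W';\ \text{no long stay in }(y,x]\big]dy\le \frac{C}{\theta}G(\theta,x),\label{last}
\end{equation}
where $W'\le1$ is the survival probability between $y$ and $x$.

Next consider the particles whose first long stay begins at a point $y\le x$ with lag in $[-N\theta,N\theta]$, and which are still alive a time $\theta$ later. Cover the possible entry delays at $y$ by $4N+1$ intervals $[a,a+\theta/2]$. Each interval contributes at most $n^{\theta/2}(y,a+\theta)$ per unit length. By (\ref{old}),
\begin{equation}
\text{the total mass of these particles is at most } CG(\theta,x).\label{first}
\end{equation}
A path that leaves the strip $|L|\le N\theta$ either does so before its first long stay or begins that stay inside the strip. Hence
\begin{equation}
\text{the mass at $x$ of the paths that have left the strip is at most } CG(\theta,x)+C\theta^{-K}.\label{exit}
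\end{equation}

\textit{Removal inside a strip.} Let $A(y)$ be the mass at $y$ of the paths with $|L|\le w$ on $[0,y]$. Fix $\ell\in[1,w]$, and cover their delays by at most $3w/\ell$ disjoint intervals $I=[a,a+\ell)$, carrying masses $A_I$.

Per unit length, the amount $a_I=\gamma\Psi(2\ell)A_I$ enters a spine for a stay longer than $2\ell$. During $[a+\ell,a+2\ell]$ the survivors of this group are all in the spine, so their density obeys $z'\le-k_-z^{1+q}$. The amount removed is therefore at least
\[
a_I-(a_I^{-q}+qk_-\ell)^{-p}\ge c\,a_I\min(1,\ell a_I^q).
\]
Intervals with $A_I\ge A\ell/(6w)$ carry at least half of $A$. Leaving the strip can only decrease $A$ further, so
\begin{equation}
dA\le-c\,\ell^{-\mu}A\min\{1,(A/A_*)^q\}\,dy,\qquad A_*=w\ell^{\mu-1-p}.\label{strip}
\end{equation}
With $\ell=1$ and $A\le M$ this gives $dA\le-cw^{-q}A^{1+q}dy$, and hence
\begin{equation}
A(x)\le Cwx^{-p}.\label{strip1}
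\end{equation}

\section{Attenuation of the signal}

In this section we prove Theorem 1(a). Taking $w=N\theta$ in the definition of $A$ and using (\ref{exit}), we have
\begin{equation}
Q(x)\le A(x)+CG(\theta,x)+C\theta^{-K}.\label{upper}
\end{equation}

\textit{Upper bound in regime I.} Take $\theta=x^{1/\mu+\eta}$ and $\ell=x^{(1-\eta)/\mu}$, with $\eta>0$ small. If $A(x)\ge A_*$, then (\ref{strip}) gives $A(x)\le Me^{-cx^\eta}$, which is a contradiction for large $x$. So $A(x)<A_*=x^{1-p/\mu+O(\eta)}$. Also $G\le x\theta^{-p}\le x^{1-p/\mu}$. Together with $Q\le M$, this proves $Q\le x^{-\alpha+o(1)}$.

\textit{Upper bound in regime II.} Let $\underline a=\liminf(-\ln Q/\ln x)\ge0$ and $\theta=x^{\nu_0+\eta}$. Use (\ref{strip1}) and $G\le\theta^{-\mu}\int_0^xQ$ in (\ref{upper}). If $\underline a$ is finite, this gives
\[
\underline a\ge\min\{p-\nu_0-\eta,\ \mu(\nu_0+\eta)-(1-\underline a)_+\}.
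\]
If $\underline a<1$, the second entry exceeds $\underline a$, because $\mu\nu_0\ge1$. If $\underline a\ge1$, it exceeds $\mu\nu_0\ge p-\nu_0$. In both cases $\underline a\ge p-\nu_0-\eta$, and $\eta$ is arbitrary.

\textit{Upper bound in regimes III and IV.} Let $D=\sup_{y\le X}y^\alpha Q(y)$. Since $\alpha>1$, for $x\le X$ we have
\[
G(\theta,x)\le\int_0^\infty\min\{Dy^{-\alpha}\theta^{-\mu},M\theta^{-\mu},\theta^{-p}\}\,dy\le CD^{1/\alpha}\theta^{-b}.
\]
For $\theta=x^\nu$, both $\theta x^{-p}$ and $\theta^{-b}$ equal $x^{-\alpha}$. So (\ref{upper}) yields $D\le C(1+D^{1/\alpha})$, and $D$ is bounded independently of $X$. Thus
\begin{equation}
Q(x)\le Cx^{-\alpha},\qquad G(\theta,\infty)\le C\theta^{-b}.\label{QG}
\end{equation}

\textit{A general lower bound.} Start the walk afresh at $x_0$ and omit the removal after that point. By (\ref{conc}),
\[
\sup_sn(x_0+y,s)\le CQ(x_0)(1+y)^{-d}.
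\]
Let $\mu'=1$ if $\mu>1$, and let $0<\mu'<\mu$ otherwise, so that $\E T^{\mu'}<\infty$. Put $\lambda=q\mu'$. The probability of removal in one stay is at most $\E\min(1,k_+T\sup n^q)\le C\sup n^{\lambda}$. Therefore
\begin{equation}
-\frac{d}{dy}\ln Q(x_0+y)\le CQ(x_0)^\lambda(1+y)^{-\lambda d}.
\end{equation}
If $q>\max\{1/\mu,\min(\mu,2)\}$, we can arrange $\lambda d>1$, and then $Q(\infty)>0$.

Otherwise we can arrange $\lambda d<1$, decreasing $d$ slightly if $p=\nu_0$. Then $Q$ needs a distance of at least $cQ(x_0)^{-\lambda/(1-\lambda d)}$ to fall to $Q(x_0)/2$. Applying this where $Q=2^{-i}M$ gives
\begin{equation}
Q(x)\ge c(1+x)^{-(1/\lambda-d)}.\label{lower}
\end{equation}
In regime I we let $\mu'\uparrow\mu$ and $d\uparrow1$. In regime II the exponent is $p-\nu_0$, or arbitrarily small if $p=\nu_0$. This proves Theorem 1(a) in both regimes.

\textit{Density behind the pulse.} For the rest of this section we are in regime III or IV. Let $\sigma$ be large and $y\le\sigma^{1/\nu_0-\eta}$. Apply (\ref{short}), (\ref{last}), (\ref{exit}) and (\ref{QG}) with $\theta=\sigma/(2N)$. We find that
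\begin{equation}
\begin{gathered}
\text{the particles arriving at $y$ with lag above $\sigma/2$ have mass at most $C\sigma^{-b}$;}\\
\text{apart from a mass $O(\sigma^{-K})$, their density is at most $C\sigma^{-1-b}$.}
\end{gathered}\label{tail}
\end{equation}
At lag $\sigma$, the other arrivals contribute at most $\gamma Q(y)\Psi(\sigma/2)$ to $n$. Since $\gamma\int_0^\infty\Psi=m$, it follows that
\begin{equation}
n(y,my+\sigma)\le C\big[Q(y)\sigma^{-\mu}+\sigma^{-1-b}\big].\label{point}
\end{equation}
We also have $\int n(y,s)ds\le mQ(y)$. By H\"older's inequality and (\ref{QG}),
\[
R(y,(m+1)y)\le Cy^{1-q}Q(y)^q\le Cy^{-q(1-\nu)}.
\]
For lags $\sigma\ge y$ we use (\ref{point}) and $q(1+b)=1/\nu>1$. Together these give, for large $y$ and $s\geq 1$,
\begin{equation}
R(y,s)\le Cy^{-c}+CQ(y)^q\int_1^s\sigma^{-\mu q}d\sigma.\label{expo}
\end{equation}

\textit{Lower bound in regimes III and IV.} Put $\theta=x^{\nu+\eta}$ and $y_1=\theta^{\kappa+\eta}$, with $\eta$ so small that $y_1\ll\theta\ll x$. Consider the paths that
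\begin{enumerate}
\item arrive at a spine $y\in[y_1,2y_1]$ with lag in $[-\theta/4,\theta/4]$;
\item stay there for a time between $\theta$ and $2\theta$;
\item afterwards change their lag by at most $\theta/4$ up to the point $x$.
\end{enumerate}
A path can satisfy these conditions with only one spine, so nothing is counted twice.

The lag at $y$ is at least $-my>-\theta/4$. By (\ref{tail}), the mass satisfying condition 1 is thus at least $Q(2y_1)-C\theta^{-b}$. Since $\mu+\nu_0\ge2$, we have $(p-\mu)_+(p-\nu_0)\le(p-1)^2<\alpha^2$, and so $\kappa(p-\nu_0)<\alpha<b$. For small $\eta$, (\ref{lower}) then shows that $\theta^{-b}=o(Q(2y_1))$.

Condition 2 holds at a rate of at least $c\theta^{-\mu}$ per unit length. By (\ref{expo}) and (\ref{QG}), the exposure during this stay is at most
\[
R(y,4\theta)\le o(1)+C\big(Q(y)\theta^{(p-\mu)_+}\big)^q\ln\theta\le o(1)+C\theta^{-\alpha\eta q}\ln\theta\to0 .
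\]

Condition 3 holds with probability tending to one, by (\ref{short}) and $x\theta^{-\mu}\to0$. When it holds, the lag remains in $[\theta/2,3\theta]$. By (\ref{point}) and $\alpha q=1-\nu q$, the expected remaining exposure on this event is at most
\[
Cm\int_0^x\big(y^{-\alpha q}\theta^{-\mu q}+\theta^{-1/\nu}\big)dy\le C\big(x^{\nu q}\theta^{-\mu q}+x\theta^{-1/\nu}\big)\to0 .
\]

We conclude that $Q(x)\ge c\,y_1\theta^{-\mu}Q(2y_1)$. Let $\bar a=\limsup(-\ln Q/\ln x)$, which is finite by (\ref{lower}). Taking $x\to\infty$ and then $\eta\to0$ gives
\[
\bar a\le\nu[\mu+\kappa(\bar a-1)].
\]
By (\ref{alg}), $\alpha$ satisfies this relation with equality, and $\nu\kappa<1$. Hence $\bar a\le\alpha$, which completes the proof of Theorem 1(a).

\section{Anomalous dispersion and advection}

We now prove parts (b) and (c) of Theorem 1.

\textit{Arrival times.} For each $\eta>0$ there is $c>0$ such that, for large $x$,
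\begin{equation}
G(x^{\nu+\eta},x)\le x^{-\alpha-c}.\label{gain}
\end{equation}
In regime I this follows from $G\le Cx\theta^{-\max(p,\mu)}$. In regime II it follows from $G\le\theta^{-\mu}x^{(1-\alpha)_++o(1)}$ and $\mu\nu_0\ge\max(1,\alpha)$. In the other regimes it follows from (\ref{QG}). By (\ref{exit}), the mass with $|L_x|>Nx^{\nu+\eta}$ is therefore $o(Q(x))$.

In regimes I and II, apply (\ref{conc}) to the walk on $[x/2,x]$. The mass with $|L_x|\le x^{\nu_0-\eta}$ is at most $CQ(x/2)x^{-\eta}=o(Q(x))$.

In regimes III and IV, let $w\ge x^{\nu_0+\eta}$. Suppose that a path has left the strip $|L|\le2w$ and ends with $L_x\le w$. Its lag must have dropped by more than $w$ over some interval. The increments of $L$ are at least those of $L^\theta$, so this event is negligible by (\ref{short}) with $\theta=w/(2N)$. Hence, by (\ref{strip1}),
\begin{equation}
\text{the mass with $L_x\le w$ is at most } Cwx^{-p}.\label{front}
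\end{equation}
For $w=x^{\nu-\eta}$ this is $o(Q(x))$, and (b) follows.

\textit{Position at time $t$.} Put $x_\pm=t^{\mu\pm\eta}$ if $\mu\le1$, and $x_\pm=(1\pm\eta)t/(1+m)$ if $\mu>1$. The probability of reaching $x_+$ by time $t$ decays faster than every power of $t$. For $\mu\le1$ it is at most $e^{-\gamma x_+\Psi(t)}$. For $\mu>1$ the event requires $L_{x_+}\le-\eta t$, and (\ref{short}) applies.

Now let $\theta=[t-(1+m)x_-]/(N+1)$, which is of order $t$. Outside the event in (\ref{short}), a particle that has not reached $x_-$ by time $t$ began its first long stay inside the strip, no later than $t-\theta$. By (\ref{first}), the mass of such particles alive at time $t$ is at most $CG(\theta,x_-)+Ct^{-K}$. This is at most $Ct^{-\mu\alpha-\eta}$ for $\mu\le1$. For $\mu>1$ it is at most $Ct^{-\alpha-c}$, by (\ref{gain}).

Up to these errors, the number alive at time $t$ lies between $Q(x_+)$ and $Q(x_-)$. Letting $\eta\to0$ gives its exponent. For each fixed $\eta$, the fraction of survivors behind $x_-$ then tends to zero, and the fraction beyond $x_+$ decays faster than every power. No particle is beyond $x=t$, so (c) follows.

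\textit{Origin of the exponent in regime IV.} The proof has a simple reading. Spines within a distance $\sigma^\kappa$ of the source receive enough particles to attain the ceiling $\sigma^{-p}$ in (\ref{old}). At lag $\sigma$ they release a dilute cloud of density $\sigma^{\kappa-p-1}$. The cloud reaches $x$ almost intact if this density is below $x^{-p}$, which gives $\nu(1+p-\kappa)=p$. But the length of the saturated zone is set by the attenuation itself, through $\kappa=(p-\mu)/(p-\nu)$. Eliminating $\kappa$ gives (\ref{quad}). Appendix C follows the cloud with exact constants and proves Theorem 2.

\section{Conclusions}

We have found the attenuation and dispersion exponents of the nonlinear Master equations of \cite{F} for all $\mu$ and $q$. For $\mu<1$ the surviving particles keep the advection exponent $\mu$. A positive fraction escapes removal if the Hill coefficient exceeds $1+1/\mu$. For every coefficient above one, the signal decays no faster than a power of the distance. So a removal rate that vanishes at low density, as assumed here, does not produce an exponential cutoff.

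For $\mu>1$ and $p>p_*$, the reaction destroys the main pulse, and the signal is carried by particles that waited in a spine near the source. Replacing the memory by an advection-diffusion equation then gives the wrong exponent, even when $\mu>2$. For $1<\mu<2$ the threshold $p_*$ coincides with the second critical exponent of \cite{CVW}. The exponent (\ref{quad}) arises because a long stay, unlike an instantaneous jump, exposes the particle to removal. Profiles of the form (\ref{profile}) occur for the heat equation with absorption when a power tail is imposed on the initial data \cite{KP}. Here the dynamics creates the tail and fixes both its exponent and its amplitude.

The new regimes require Hill coefficients between one and two. Outside regime IV we have not determined prefactors or logarithmic corrections. Diffusion inside the dendrite and self-consistent electric fields are not treated.

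\section{Appendix A}

\textit{Existence and uniqueness.} Fix a rectangle $0\le x,s\le X$, and let $\bar r=\sup_{(0,\gamma M]}r$. Consider the measurable functions satisfying
\[
\gamma Me^{-\gamma x}\Psi(s)e^{-\bar rs}\le n(x,s)\le\gamma M .
\]
Every nonnegative solution lies in this set; the lower bound comes from the paths with no stay before $x$. On this range $r$ has a Lipschitz constant $l$.

Inserting (\ref{FKac}) into (\ref{n}) defines a map $\Phi$ of the set into itself. At each value of its delay a path occupies one spine, so
\[
|\Phi n-\Phi\tilde n|(x,s)\le\gamma Ml\int_0^s\sup_y|n-\tilde n|(y,s')\,ds'.
\]
Thus $\Phi$ is a contraction in the norm $\sup e^{-2\gamma Mls}|n|$. Since $X$ is arbitrary, the solution exists globally and is unique.

\textit{The relations (\ref{alg}).} In regimes III and IV we have $p>p_*>1$. In regime III, $\nu=p/(1+\mu)\in(\nu_0,1)$ and $\alpha=\mu\nu>\mu\nu_0\ge1$.

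In regime IV let $g(z)=p(1-z)(p-z)-z(\mu-z)$. This quadratic satisfies $g(0)>0>g(1)$, so it has exactly one root in $(0,1)$. For $\mu\le2$,
\[
g(\nu_0)=(1-1/\mu)(p+1)(p-p_*)>0,
\]
and for $\mu>2$ we have $2g(\nu_0)=p(p-\frac12)-(\mu-\frac12)>0$. Hence $\nu>\nu_0$.

The inequality $\alpha>1$ is clear if $p\ge2$. If $p<2$, it follows from $g(p-1)=1-(p-1)\mu<0$. Next, $\alpha>p-1>p-\mu$ gives $\kappa<1$. Finally, (\ref{quad}) gives
\[
1+p-\kappa=p+\frac{\mu-\nu}{\alpha}=\frac p\nu=1+b ,
\]
so $b=p-\kappa=\mu+\kappa(\alpha-1)$.

\section{Appendix B}

\textit{Proof of (\ref{short}).} Suppose that $x\le\theta^{1/\nu_0-\eta}$. Then $|\E L^\theta_y|\le C\theta^{1-\eta}\ln\theta$ for $y\le x$, and
\[
V=\gamma x\E[T^2;T\le\theta]\le C\theta^{2-\eta}\ln\theta .
\]
For $\xi=\pm\eta\ln\theta/(2\theta)$,
\[
\E e^{\xi(L_x^\theta-\E L_x^\theta)}\le\exp(\xi^2e^{|\xi|\theta}V)\le C.
\]
By Doob's maximal inequality, the centered process leaves $[-N\theta/2,N\theta/2]$ with probability at most $C\theta^{-N\eta/4}$. Choosing $N$ large proves (\ref{short}).

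\textit{Proof of (\ref{conc}).} Esseen's inequality \cite{Ess} states that, for every real random variable $S$,
\[
\sup_a\Prob(a\le S\le a+1)\le C\int_{-1}^1|\E e^{i\omega S}|d\omega .
\]
For $|\omega|\le1$ we have $\E(1-\cos\omega T)\ge c\omega^2\E[T^2;T\le1/|\omega|]\ge c|\omega|^{1/\nu_0}$. Hence $|\E e^{i\omega S_y}|\le\exp(-cy|\omega|^{1/\nu_0})$, and the first bound follows. It implies
\[
\E[\Psi(s-S_y);S_y\le s]\le C(1+y)^{-\nu_0}\sum_{0\le i\le\ell}\Psi(i)+\Psi(\ell).
\]
For the second bound, take $\ell=\infty$ if $\mu>1$ and $\ell=(1+y)^{1/\mu}$ if $\mu\le1$.

\section{Appendix C}

Here we prove Theorem 2. The symbol $\approx$ means that the ratio of the two sides tends to one, uniformly in the stated ranges. Put $\theta=\sigma/\ln\sigma$ and $Y=[\sigma^{\kappa-\eta},\sigma^{\kappa+\eta}]$, and define
\[
Z(y,s)=\big[(\gamma Q(y)s^{-\mu})^{-q}+k_1s\big]^{-p},\qquad
J(\sigma)=\frac\mu\sigma\int_0^\infty Z(y,\sigma)\,dy .
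\]
Up to constant factors, $Z$ equals $\min\{Q(y)s^{-\mu},s^{-p}\}$. By Theorem 1(a), $J(\sigma)=\sigma^{-1-b+o(1)}$, and the part of the integral outside $Y$ is smaller by a power of $\sigma$. Also, $J$ decreases and $\sigma^{1+p}J$ increases, because $\mu q<1$.

\textit{Step 1: release from spines.} We claim that, for small $\eta$,
\begin{equation}
j^\theta(y,s)\approx\frac{\mu}{s}Z(y,s)\qquad(y\in Y,\ \sigma/2\le s\le2\sigma).\label{release}
\end{equation}
Put $w=\sigma^{1-2\epsilon}$ and $w'=\sigma^{1-\epsilon}$. Choose first $\epsilon$ and then $\eta<\kappa$ so small that
\begin{gather*}
\kappa+\eta<1-2\epsilon,\qquad (1-2\epsilon)b>p-\mu+\alpha\eta,\\
\delta:=(1-2\epsilon)(1+b)-p>\alpha\eta,\qquad \epsilon(p-\mu)>\alpha\eta .
\end{gather*}
This is possible because $\kappa<1$, $b=p-\kappa>p-\mu$ and $1+b>p$. On $Y$ we have
\[
\sigma^{\mu-p-\alpha\eta-o(1)}\le Q(y)\le C\sigma^{\mu-p+\alpha\eta}.
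\]
By (\ref{tail}), the arrivals with delay above $w$ have mass $o(Q(y))$ and contribute $O(\sigma^{-p-\delta})$ to $n$. By (\ref{expo}), $R(y,w')\to0$. So for $w'\le s\le2\sigma$,
\[
n(y,s)=(1+o(1))\gamma Q(y)s^{-\mu}e^{-R(y,s)}+O(\sigma^{-p-\delta}).
\]
Now use $\partial_sR=r(n)\approx kn^q$ and the subadditivity of $z\mapsto z^q$:
\[
\partial_se^{qR}=(1+o(1))qk(\gamma Q(y)s^{-\mu})^q+O(\sigma^{-1-q\delta})e^{qR}.
\]
Integration from $w'$ gives $e^{qR}\approx1+k_1s(\gamma Q(y)s^{-\mu})^q$.

For $\sigma/2\le s\le2\sigma$, the arrivals with delay at most $w$ therefore contribute $\approx Z$ to $n$ and $\approx\mu Z/s$ to $j^\theta$. The others contribute $O(\sigma^{-p-\delta}/\theta)$ to $j^\theta$. This is negligible, because $Z\ge\sigma^{-p-\alpha\eta-o(1)}$, and (\ref{release}) follows.

\textit{Step 2: transport of the cloud.} Write $J=J(\sigma)$. We claim that, for every fixed $\Lambda$,
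\begin{equation}
u^\theta(y,my+\sigma)\approx(J^{-q}+k_2y)^{-p}\qquad(\sigma\le y\le\Lambda J^{-q}).\label{cloud}
\end{equation}
Consider any $y\le\Lambda J^{-q}=\sigma^{1/\nu+o(1)}$ and any lag $\sigma'=\sigma+O(\theta)$. In the representation (\ref{last}) of $u^\theta(y,my+\sigma')$, we may keep only release points $y'\in Y$ and paths whose lag afterwards varies by at most $2N\theta$. By (\ref{old}) and (\ref{short}), the error is $o(J)$.

The retained paths have probability $1-o(1)$, because $y\theta^{-\mu}\to0$. On them $j^\theta\approx\mu Z(y',\sigma)/\sigma$, by (\ref{release}). Thus $u^\theta\le(1+o(1))J$. For $y\ge\sigma$, the ratio $u^\theta/J$ equals, up to $o(1)$, an average over $y'\in Y$ of the survival probability of the retained paths.

In the same range of $y$ and $\sigma'$,
\begin{equation}
n(y,my+\sigma')=\gamma\int_0^\theta\Psi(\tau)u^\theta(y,my+\sigma'-\tau)\,d\tau+O(Q(y)\sigma^{-\mu})+o(J).\label{local}
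\end{equation}
Indeed, arrivals with no earlier long stay contribute $O(Q(y)\sigma^{-\mu}+\sigma^{-K})$. The other arrivals with age above $\theta$ contribute $O(\theta^{-1-b}\theta^{1-\mu})=o(J)$. Omitting the survival factor at ages below $\theta$ costs $o(J)$, since $r(n)\to0$ uniformly by (\ref{point}).

Let $u_+(y)$ and $u_-(y)$ be the supremum and infimum of $u^\theta(y,my+\cdot)$ over a window $\sigma+O(\theta)$ that contains all the lags involved. By (\ref{local}), the removal rate met at $y$ by a retained path lies between the deterministic values
\[
\rho_-=\big[k(mu_-)^q-o(J^q)\big]_+,\qquad
\rho_+=k(mu_+)^q+o(J^q)+C(Q(y)\sigma^{-\mu})^q .
\]
The integral of the last term over the whole route is at most $\sigma^{q(1-\mu)+o(1)}\to0$. The segment $y<\sigma$ contributes $o(1)$ to the exposure, since $\sigma J^q\to0$. As $\rho_\pm\to0$ uniformly, the exponential formula for Poisson processes gives
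\[
\E e^{-\sum T_i\rho_\pm(x_i)}=\exp\Big[-\gamma\int\E(1-e^{-T\rho_\pm})\,dy\Big]=\exp\Big[-(1+o(1))m\int\rho_\pm\,dy\Big].
\]

Let $U^+(\zeta)$ and $U^-(\zeta)$ be the supremum and infimum of the limit points of $(u^\theta(y,my+\sigma')/J)^q$. These limit points are taken over all sequences with $\sigma\to\infty$, $\sigma'=\sigma+O(\theta)$, $y\ge\sigma$ and $k_2yJ^q\to\zeta$. Then $0\le U^-\le U^+\le1$, and Fatou's lemma yields
\[
U^+(\zeta)\le e^{-\int_0^\zeta U^-},\qquad U^-(\zeta)\ge e^{-\int_0^\zeta U^+}.
\]
Hence $U^+-U^-\le\int_0^\zeta(U^+-U^-)$, and $U^+=U^-$ by Gronwall's lemma. Their common value solves $U=\exp(-\int_0^\zeta U)$, so $U=1/(1+\zeta)$. This proves (\ref{cloud}).

\textit{Step 3: total mass.} We show that
\begin{equation}
Q(x)\approx I(x):=\int_0^\infty\big(J(\sigma)^{-q}+k_2x\big)^{-p}d\sigma.\label{I}
\end{equation}
Define $\sigma_\Lambda=x^{\nu+o(1)}$ by $xJ(\sigma_\Lambda)^q=\Lambda$. Then $I(x)\ge c\sigma_1x^{-p}$. For $\Lambda>1$, the monotonicity of $\sigma^{1+p}J$ gives $\sigma_\Lambda\le\Lambda^{-p/(1+p)}\sigma_1$.

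For lags between $\sigma_\Lambda$ and $x^{\nu+\eta}$, (\ref{cloud}) applies. The paths in this range not counted by $u^\theta$ are negligible, by (\ref{short}) on dyadic intervals of $\sigma$. Larger lags contribute $o(I)$ to both sides of (\ref{I}), by (\ref{exit}) and (\ref{gain}). Smaller lags contribute at most $C\sigma_\Lambda x^{-p}\le C\Lambda^{-p/(1+p)}I$ to both sides, by (\ref{front}).

Letting $\Lambda\to\infty$ proves (\ref{I}). It also shows that the lag distribution approaches the normalized integrand of $I$ in total variation.

\textit{Step 4: the amplitude.} The quantity $I$ is an increasing functional of $Q$. If $Q(y)$ is replaced by $C_0y^{-\alpha}$, both integrals become Beta integrals:
\[
J(\sigma)=J_*(C_0/C_*)^{1/\alpha}\sigma^{-1-b},\qquad
I(x)=C_*(C_0/C_*)^{\chi}x^{-\alpha},\qquad \chi=q\nu/\alpha<1 .
\]
The inequality $\chi<1$ also shows that (\ref{amp}) has a unique positive solution.

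Put $h(y)=|\ln(y^\alpha Q(y)/C_*)|$, which is $o(\ln y)$ by Theorem 1(a). Restricting the integrals to $x^{\nu-\eta}\le\sigma\le x^{\nu+\eta}$ and $y\in Y$ changes $I$ by a factor $1+o(1)$. This holds both for $Q$ and for $C_0y^{-\alpha}$ with $C_0=x^{o(1)}$. For small $\eta$, the retained values of $y$ lie in $[x^{a_1},x^{a_2}]$ with $0<a_1<a_2<1$. Monotonicity and (\ref{I}) now give
\[
h(x)\le\chi\sup_{x^{a_1}\le y\le x^{a_2}}h(y)+o(1).
\]
It follows first that $h$ is bounded on $[1,\infty)$, and then that $\limsup h\le\chi\limsup h$. So $h\to0$, that is, $Q(x)\sim C_*x^{-\alpha}$.

Consequently $J(\sigma)\sim J_*\sigma^{-1-b}$. Inserting this into the integrand of (\ref{I}), with $q(1+b)=1/\nu$, gives the density (\ref{profile}).

\end{document}
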